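\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Rn}{\mathbb R^N}
\newcommand{\Hs}{\dot H^s}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\bf Step #1:}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Sharp multiplicity for fractional Hardy-Sobolev equations]{Sharp multiplicity results for nonhomogeneous\\ fractional Hardy-Sobolev equations}
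\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, Hardy-Sobolev equations, extremal parameter, multiplicity, uniqueness, Pohozaev identity, moving spheres.}

\begin{abstract}
We study the positive solutions of
$$(-\Delta)^s u-\ga\frac{u}{|x|^{2s}}=K(x)\frac{u^{2^*_s(t)-1}}{|x|^t}+\la f,\qquad u\in\Hs(\Rn),$$
where $0<s<1$, $0\le t<2s<N$, $\ga$ lies strictly between $0$ and the Hardy constant $\ga_{N,s}$, the coefficient $K$ is positive and continuous with $K(0)=K(\infty)=1$, and $f$ is a nonzero nonnegative functional. There is $\la^*\in(0,\infty)$ such that a positive solution exists for $0<\la\le\la^*$, is unique for $\la=\la^*$, and does not exist for $\la>\la^*$. We obtain a second solution on the whole interval $(0,\la^*)$ under a flatness condition on $K$ at a single point of $\Rn\cup\{\infty\}$, and we show by counterexamples that the order of flatness is optimal. In particular, two solutions exist for all $K$ of class $C^2$, all $f$ and all $\la\in(0,\la^*)$ if and only if
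$$N\le 4+2s\qquad\mbox{or}\qquad \ga>\ga_{N,s}\frac{(N+2s)(N-2s-4)}{(N-2s)(N+2s-4)}.$$
For an arbitrary continuous $K$, two solutions exist on all of $(0,\la^*)$ for generic $f$.

\medskip
\noindent{\bf 2020 MSC:} 35R11, 35A02, 35A15, 35B33, 35J61
\end{abstract}

\maketitle

\section{Introduction}
We consider the equation
\begin{equation}\tag{$E_\la$}\label{E}
(-\Delta)^s u-\ga\frac{u}{|x|^{2s}}=K(x)\frac{u^{p}}{|x|^t}+\la f\quad\mbox{in }\Rn,\qquad u\in\Hs,
\end{equation}
with a parameter $\la>0$. The exponents satisfy $0<s<1$ and $0\le t<2s<N$, and
$$p+1=2^*_s(t):=\frac{2(N-t)}{N-2s},\qquad 0<\ga<\ga_{N,s}:=2^{2s}\frac{\Gamma^2(\frac{N+2s}4)}{\Gamma^2(\frac{N-2s}4)}.$$
The space $\Hs=\Hs(\Rn)$ is the completion of $C_c^\infty(\Rn)$ for the norm
$$\|u\|_{\Hs}^2=\|(-\Delta)^{s/2}u\|_{L^2}^2=\frac{C_{N,s}}2\iint\frac{|u(x)-u(x')|^2}{|x-x'|^{N+2s}}\dd x\dd x'.$$
Put $V=\ga|x|^{-2s}$ and $L=(-\Delta)^s-V$. By the Hardy inequality $\ga_{N,s}\int|x|^{-2s}u^2\le\|u\|^2_{\Hs}$, the form $\langle u,v\rangle_\ga=\langle u,v\rangle_{\Hs}-\int Vuv$ defines an equivalent norm $\|\cdot\|_\ga$. Our standing assumptions are the following.
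\begin{enumerate}
\item[{\bf (K)}] {\it $K$ is continuous and positive on $\Rn$, $K(0)=1$, and $K(x)\to1$ as $|x|\to\infty$.}
\item[{\bf (F)}] {\it $f\ne0$ belongs to the cone $\mathcal C=\{f\in(\Hs)':\langle f,\phi\rangle\ge0\mbox{ for all }0\le\phi\in\Hs\}$.}
\end{enumerate}

\begin{definition}
Let ${\rm d}\mu=K(x)|x|^{-t}{\rm d}x$. A {\em positive solution} of \eqref{E} is a function $u\in\Hs$, positive a.e., such that $\langle u,\phi\rangle_\ga=\int u^p\phi\dd\mu+\la\langle f,\phi\rangle$ for all $\phi\in\Hs$. It is {\em minimal} if it lies below every positive solution.
\end{definition}

Two exponents govern our results. Let $a=\frac{N-2s}2$. For $|b|<a$,
\begin{equation}\label{power}
(-\Delta)^s|x|^{b-a}=\Lambda(b)|x|^{b-a-2s},\qquad
\Lambda(b)=2^{2s}\frac{\Gamma(\frac{N+2s+2b}4)\Gamma(\frac{N+2s-2b}4)}{\Gamma(\frac{N-2s+2b}4)\Gamma(\frac{N-2s-2b}4)},
\end{equation}
and the even function $\Lambda$ decreases strictly on $[0,a)$ from $\ga_{N,s}$ to $0$; see \cite{FLS,GRSZ}. We define
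$$\nu\in(0,a)\ \mbox{ by }\ \Lambda(\nu)=\ga,\qquad \beta:=\min\Big\{2s,\frac{N-2s}2\Big\},$$
and we write $\om_b(x)=\min\{|x|^b,|x|^{-b}\}$ for $b>0$. By \cite{GS} and \cite[Theorems 1.1 and 1.2]{GRSZ}, the constant
$$S_\ga=S_{\ga,t,s}:=\inf\Big\{\|u\|_\ga^2:\int|x|^{-t}|u|^{p+1}\dd x=1\Big\}>0$$
is attained by a positive radial function $W$, and
\begin{equation}\label{W}
W\asymp|x|^{-a}\om_\nu.
\end{equation}
The Sobolev constant $S=S_{0,0,s}$ is attained by a multiple $W_0$ of $(1+|x|^2)^{-a}$, see \cite{Lieb}. Hence
$$\kappa:=(S/S_{\ga,0,s})^{\frac N{N-2s}}>1.$$

Our starting point is a theorem of Bhakta, Chakraborty and Pucci \cite[Theorem 1.1]{BCP}. It gives two positive solutions of \eqref{E} under three restrictions: $K\ge1$ in $\Rn$; $\|K\|_\infty<\kappa$ if $t=0$; and
\begin{equation}\label{small}
\la\|f\|_{(\Hs)'}<C_t\sqrt{1-\frac\ga{\ga_{N,s}}}\,S_\ga^{\frac{N-t}{4s-2t}},\qquad C_t:=\frac{p-1}p\big(p\|K\|_\infty\big)^{-\frac1{p-1}}.
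\end{equation}
The case $\ga=t=0$ had been treated in \cite{BP}. Recently Biswas, Chakraborty and Mukherjee \cite{BCM} proved a version for quasilinear nonlocal operators, with $K\equiv1$ and again for small data.

Results of this type go back to Tarantello \cite{T}. In bounded domains, with a constant coefficient, the extremal value of $\la$ and the existence of a second solution below it are studied in \cite{NS} for $s=1$ and in \cite{CW,WZ} for $s<1$. The papers \cite{NS,CW} also contain uniqueness results for small $\la$ in balls of high dimension, caused by a positive linear term. See \cite{Kim} for the local Hardy operator in $\Rn$ with $K\equiv1$. For $s=1$ and $f=0$, the effect of a variable $K$ was analysed by Smets \cite{Sm} and by Felli and Schneider \cite{FS}.

It is natural to ask whether all three restrictions can be dropped, so that {\bf (K)} and {\bf (F)} alone give two solutions for every $\la$ below the extremal value. We show that this is false, and we find the optimal local conditions on $K$ which make it true. The first result needs no further assumption.

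\begin{theorem}\label{T1}
Assume {\bf (K)} and {\bf (F)}. There are numbers $0\le\la_*<\la^*<\infty$ such that:

(i) \eqref{E} has a minimal positive solution $u_\la$ if $0<\la\le\la^*$, exactly one positive solution if $\la=\la^*$, and none if $\la>\la^*$. Every $\la$ satisfying \eqref{small} is smaller than $\la^*$.

(ii) \eqref{E} has at least two positive solutions if $\la_*<\la<\la^*$.
\end{theorem}

We say that {\em full multiplicity} holds if \eqref{E} has at least two positive solutions for every $\la\in(0,\la^*)$. By Theorem~\ref{T1}, this range cannot be enlarged. Let $\bar K_x(r)$ be the mean value of $K$ over the sphere $\partial B_r(x)$, and consider the conditions
\begin{enumerate}
\item[{\bf (K$_1$)}] {\it $\displaystyle\liminf_{r\to0}r^{-\nu}(\bar K_0(r)-1)\ge0$ \ or \ $\displaystyle\liminf_{r\to\infty}r^{\nu}(\bar K_0(r)-1)\ge0$;}
\item[{\bf (K$_2$)}] {\it $K$ has a global maximum point $x_0$ with $K(x_0)-\bar K_{x_0}(r)=o(r^\beta)$ as $r\to0$.}
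\end{enumerate}
The next two theorems are our main results.

\begin{theorem}\label{T2}
Assume {\bf (K)} and {\bf (F)}. Full multiplicity holds in each of the following cases:

(i) {\bf (K$_1$)} holds, and either $t>0$, or $t=0$ and $\|K\|_\infty\le\kappa$;

(ii) {\bf (K$_2$)} holds, $t=0$ and $\|K\|_\infty\ge\kappa$;

(iii) $t$ and $K$ are arbitrary, and $f$ lies in a certain dense $G_\delta$ subset of $\mathcal C$, depending on $t$ and $K$.
\end{theorem}

\begin{theorem}\label{T3}
(i) Let $0\le t<2s$ and $0<b\le\nu$. There are a radial coefficient $K\le1$ satisfying {\bf (K)}, smooth away from $0$, and a constant $M>0$ such that $K=e^{-M\om_b}$ near $0$ and near $\infty$, and the following holds. If $0\le f\in C_c^\infty(B_{1/3})$ and $f\not\equiv0$, then \eqref{E} has exactly one positive solution for all small $\la>0$.

(ii) Let $t=0$ and $|x_0|=8$. There is a coefficient $K\ge1$ satisfying {\bf (K)}, smooth away from its unique maximum point $x_0$, such that $K(x_0)-K(x)\asymp|x-x_0|^\beta$ near $x_0$, and the following holds. If $0\le f\in C_c^\infty(B_{1/2}(x_0))$ and $f\not\equiv0$, then \eqref{E} has exactly one positive solution for all small $\la>0$.
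\end{theorem}

Thus a deficit $1-K=o(\om_\nu)$ at one of the points $0,\infty$ is harmless, but a deficit $O(\om_\nu)$ at both can destroy the second solution. Likewise, $o(r^\beta)$ cannot be replaced by $O(r^\beta)$ in {\bf (K$_2$)}. For smooth coefficients the question raised above has the following answer.

\begin{corollary}\label{C}
Fix $N,s,t,\ga$. Full multiplicity holds for every $K\in C^2(\Rn)$ satisfying {\bf (K)} and every $f$ satisfying {\bf (F)} if and only if $\nu<2$, that is, if and only if
$$N\le4+2s\qquad\mbox{or}\qquad\ga>\ga_{N,s}\frac{(N+2s)(N-2s-4)}{(N-2s)(N+2s-4)}.$$
The same is true with $C^\infty$ in place of $C^2$.
\end{corollary}

\begin{remark}
Since $K\ge1$ implies {\bf (K$_1$)}, Theorems~\ref{T1} and~\ref{T2} contain \cite[Theorem 1.1]{BCP}. If $t=0$ and $K\ge1$, no bound on $\|K\|_\infty$ is needed when $K$ is locally of class $C^\alpha$ for some $\alpha>\beta$. By Theorem~\ref{T3}(ii), the bound cannot simply be omitted for continuous $K$. Our optimality statements concern the range of $\la$ and the orders $\nu$ and $\beta$. We do not claim that {\bf (K$_1$)} or {\bf (K$_2$)} is necessary for an individual coefficient, nor that there are counterexamples with $K\ge1$ and $\|K\|_\infty$ close to $\kappa$.
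\end{remark}

The existence proofs follow the classical scheme of Crandall and Rabinowitz \cite{CR} and of Brezis and Nirenberg \cite{BN}: one subtracts the minimal solution and applies the mountain pass theorem. Flatness conditions at a maximum point are familiar from the scalar curvature problem \cite{ES}. Here the loss due to $K$ is balanced against the interaction of a bubble with $u_\la$ and with the Hardy potential.

The main difficulty lies in Theorem~\ref{T3}. Since $K(0)=K(\infty)$, the function $x\cdot\nabla K$ changes sign and the usual Pohozaev obstruction is unavailable. We localize the Pohozaev identity so that the term containing $\nabla K$ has one sign. The resulting errors are controlled by a weighted estimate in the style of Agmon and by the method of moving spheres in integral form \cite{CLO,Li}. The latter bounds a solution in the region where $K$ is flat by its values in the region where $K$ is steep. No energy bound on the solutions is required.

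Section~\ref{S2} contains the linear estimates and the compactness result. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S3}, and Theorem~\ref{T3} and Corollary~\ref{C} in Section~\ref{S4}. Appendix~\ref{App} collects elementary inequalities and regularity estimates.

\medskip
{\bf Notation:} The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$. Integrals are over $\Rn$ and with respect to Lebesgue measure unless otherwise indicated. We write $B_r=B_r(0)$, $z_\pm=\max\{\pm z,0\}$, and
$$\tilde z=|x|^az,\qquad {\rm d}m=|x|^{-N}{\rm d}x,\qquad I\phi(x)=c_{N,s}\int\frac{\phi(x')}{|x-x'|^{2a}}\dd x',$$
where $I=(-\Delta)^{-s}$ is the Riesz potential. Note that $a(p+1)=N-t$ and $a(p-1)=2s-t$. For $u\ge0$ and $w\in\mathbb R$ we put
$$g(u,w)=(u+w_+)^p-u^p,\qquad G(u,w)=\int_0^wg(u,\tau)\dd\tau,\qquad G_u=\partial G/\partial u.$$
The properties of $g$ and $G$ that we use are listed in Lemma~\ref{A1}.

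\section{Weighted estimates and Palais-Smale sequences}\label{S2}
Consider the operator
$$T\phi=|x|^aI(|x|^{-a-2s}\phi)=c_{N,s}\int\frac{|x|^a|x'|^a}{|x-x'|^{2a}}\phi(x')\dd m(x').$$
Its kernel is symmetric, invariant under the inversion $x\mapsto x/|x|^2$, and bounded below by $c\,\om_a(x)\om_a(x')$. The integral form of \eqref{power} is $T|x|^b=|x|^b/\Lambda(b)$ for $|b|<a$. By the Schur test, the norm of $\ga T$ on $L^2(m)$ is at most $\ga/\ga_{N,s}<1$. We set
$$\cR=\sum_{j\ge0}(\ga T)^j,\qquad\cG=\cR T.$$
These operators are bounded on $L^2(m)$, and they are also defined on all nonnegative functions. If $z\in\Hs$, then $\tilde z\in L^2(m)$ by the Hardy inequality, and $z=I(Vz)+z_0$ with $z_0=(-\Delta)^{-s}Lz$. Hence
\begin{equation}\label{green}
\tilde z=\cR\tilde z_0,\qquad\mbox{and}\qquad \tilde z=\cG(|x|^{a+2s}Lz)\ \mbox{ if $Lz$ is a nonnegative function.}
\end{equation}

\begin{lemma}\label{L:green}
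(i) $\cR\om_a\asymp\om_\nu$, and $\cG\om_b\le C_b\,\om_\nu$ for every $b>\nu$.

(ii) If $0\ne z\in\Hs$ and $Lz\in\mathcal C$, then $\tilde z\ge c\,\om_\nu$ for some $c=c(z)>0$.

(iii) If $0<b\le\nu$ and $1<q\le2$, then $\int\om_b(\cG\phi)^q\dd m\le C\int\om_b\phi^q\dd m$ for all $\phi\ge0$.
\end{lemma}

\begin{proof}
(i) For $\nu\le b<a$ let $e_b=\frac{\ga}{\Lambda(b)}\om_b-\ga T\om_b$. If $|x|\le1$, then
$$e_b(x)=\ga c_{N,s}|x|^a\int_{|x'|>1}\frac{|x'|^{a}(|x'|^b-|x'|^{-b})}{|x-x'|^{2a}}\dd m(x')\asymp|x|^a.$$
By inversion, $e_b\asymp\om_a$ everywhere. Applying $\cR=(1-\ga T)^{-1}$ in $L^2(m)$, we get
$$\om_b+\Big(\frac\ga{\Lambda(b)}-1\Big)\cR\om_b=\cR e_b\asymp\cR\om_a.$$
The choice $b=\nu$ gives the first assertion. For $\nu<b<a$ the bracket is positive, so $\ga\cG\om_b\le\cR\om_b\le C\om_\nu$. Larger values of $b$ follow by monotonicity.

(ii) Since $0\le\langle z,z_-\rangle_\ga\le-\|z_-\|_\ga^2$, we have $z\ge0$. In the same way $z_0\ge0$, and $z_0\ne0$. Thus $\tilde z\ge\ga\cR T\tilde z_0\ge c\,\cR\om_a\ge c\,\om_\nu$.

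(iii) Write $\om=\om_b$. Since $\cG|x|^e=(\Lambda(e)-\ga)^{-1}|x|^e$ for $|e|<\nu$, we have $\cG(\om^\theta)\le C_\theta\om^\theta$ for $|\theta|<1$. By the H\"older inequality,
$$(\cG\phi)^q\le\big(\cG(\om^{-1/2})\big)^{q-1}\cG(\om^{\frac{q-1}2}\phi^q)\le C\om^{-\frac{q-1}2}\cG(\om^{\frac{q-1}2}\phi^q).$$
Multiply by $\om$, integrate, and use the symmetry of $\cG$ and the above bound with $\theta=\frac{3-q}2$.
\end{proof}

Let $\zeta$ be locally Lipschitz away from $0$, with $|\zeta|+|x||\nabla\zeta|$ bounded. By the Hardy inequality, multiplication by $\zeta$ preserves $\Hs$. Expanding the integrands gives the well-known localization formula
\begin{equation}\label{IMS}
\langle z,\zeta^2z\rangle_{\Hs}=\|\zeta z\|^2_{\Hs}-\frac{C_{N,s}}2\iint\frac{(\zeta(x)-\zeta(x'))^2z(x)z(x')}{|x-x'|^{N+2s}}\dd x\dd x'.
\end{equation}

\begin{lemma}\label{L:agmon}
If $0<b<2a$ and $z\in\Hs$, then $\langle z,\om_bz\rangle_{\Hs}\ge\Lambda(b/2)\int\om_b|x|^{-2s}z^2\dd x$.
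\end{lemma}

\begin{proof}
Put $\zeta=\om_{b/2}$, $v=\zeta z$ and $r=|x|/|x'|$. Then
$$(\zeta(x)-\zeta(x'))^2\le\zeta(x)\zeta(x')(r^{b/2}+r^{-b/2}-2),\qquad 2|v(x)v(x')|\le r^av(x)^2+r^{-a}v(x')^2.$$
By symmetry and \eqref{power}, the term subtracted in \eqref{IMS} is at most
$$\frac{C_{N,s}}2\int v(x)^2\int\frac{r^{a+b/2}+r^{a-b/2}-2r^a}{|x-x'|^{N+2s}}\dd x'\dd x=\big(\Lambda(0)-\Lambda(b/2)\big)\int\frac{v^2}{|x|^{2s}}\dd x.$$
Now apply the Hardy inequality to $v$.
\end{proof}

The compactness threshold is $c_\infty=(\frac12-\frac1{p+1})\Sigma^{\frac{p+1}{p-1}}$, where
$$\Sigma=S_\ga\ \mbox{ if }t>0,\qquad\Sigma=\min\big\{S_\ga,\ S\|K\|_\infty^{-\frac{N-2s}N}\big\}\ \mbox{ if }t=0.$$
For $t=0$ the minimum equals $S_\ga$ exactly when $\|K\|_\infty\le\kappa$. The two values correspond to the two kinds of profile in \cite{BCP,Sm}. The following lemma lets us avoid the full profile decomposition.

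\begin{lemma}\label{L:conc}
If $z_n\rightharpoonup0$ in $\Hs$, then $\|z_n\|_\ga^2\ge\Sigma\|z_n\|^2_{L^{p+1}(\mu)}+o(1)$.
\end{lemma}

\begin{proof}
If $t>0$, then $z_n\to0$ in $L^{p+1}_{\rm loc}(\Rn)$. So $\int|K-1||x|^{-t}|z_n|^{p+1}\to0$ by {\bf (K)}, and the assertion follows.

Let $t=0$ and $\eps>0$. Choose $\vartheta\in C_c^\infty(\Rn\setminus\{0\})$ equal to $\pi/2$ on $\{K\ge1+\eps\}$, and put $\zeta_1=\cos\vartheta$, $\zeta_2=\sin\vartheta$. For $\zeta=\zeta_j$ and $z=z_n$, the double integral in \eqref{IMS} is bounded by $C\int(1+|x|)^{-N-2s}z_n^2=o(1)$. Also $\int V\zeta_2^2z_n^2=o(1)$. Hence
\begin{align*}
\|z_n\|_\ga^2&=\|\zeta_1z_n\|_\ga^2+\|\zeta_2z_n\|^2_{\Hs}+o(1)\\
&\ge\frac{\Sigma}{1+\eps}\sum_{j=1}^2\|\zeta_jz_n\|^2_{L^{p+1}(\mu)}+o(1)\ge\frac{\Sigma}{1+\eps}\|z_n\|^2_{L^{p+1}(\mu)}+o(1),
\end{align*}
by the triangle inequality in $L^{(p+1)/2}(\mu)$. Let $\eps\to0$.
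\end{proof}

For $0\le u\in\Hs$ define the $C^1$ functional
$$J_u(w)=\frac12\|w\|_\ga^2-\int G(u,w)\dd\mu,\qquad w\in\Hs.$$

\begin{proposition}\label{P:PS}
If $J_u$ has a Palais-Smale sequence at a level $d\in(0,c_\infty)$, then it has a positive critical point.
\end{proposition}

\begin{proof}
Let $(w_n)$ be the sequence. By \eqref{a2}, $\frac12wg-G\ge c\,w_+^{p+1}-Cu^{p+1}$. Evaluating $J_u(w_n)-\frac12J_u'(w_n)w_n$, we get $\int(w_n)_+^{p+1}\dd\mu\le C+o(\|w_n\|_\ga)$. Since $J_u(w_n)$ is bounded, so is $(w_n)$. Along a subsequence, $w_n\to w$ weakly and a.e., and $J_u'(w)=0$. If $w\ne0$, then $w>0$ by Lemma~\ref{L:green}(ii).

Suppose that $w=0$. Then $\int(u^p|w_n|+u|w_n|^p)\dd\mu\to0$. By \eqref{a2}, the quantities $\|w_n\|_\ga^2$ and $\int(w_n)_+^{p+1}\dd\mu$ have a common limit $l$, and $d=(\frac12-\frac1{p+1})l$. Thus $l>0$, and Lemma~\ref{L:conc} gives $l\ge\Sigma\,l^{2/(p+1)}$. This means $d\ge c_\infty$, a contradiction.
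\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}
In this section {\bf (K)} and {\bf (F)} hold, and $h=L^{-1}f$. By Lemma~\ref{L:green}(ii), $L^{-1}$ preserves order and $\tilde h\ge c\,\om_\nu$. Let $\la^*$ be the supremum of those $\la>0$ for which \eqref{E} has a positive solution.

\begin{proposition}\label{P:min}
We have $0<\la^*<\infty$, and assertion (i) of Theorem~\ref{T1} holds. Moreover, $u_\la\ge\la h$, and $u_\la\uparrow u_{\la^*}$ as $\la\uparrow\la^*$. The infimum
$$\theta_\la=\inf\Big\{\|\phi\|_\ga^2:\ p\int u_\la^{p-1}\phi^2\dd\mu=1\Big\}$$
is attained by some $\phi_\la>0$. Finally, $\theta_\la>1$ for $\la<\la^*$, and $\theta_{\la^*}=1$.
\end{proposition}

\begin{proof}
We argue in three steps.
\step1 Define
\begin{equation}\label{iter}
v_0=0,\qquad v_{n+1}=L^{-1}(K|x|^{-t}v_n^p)+\la h.
\end{equation}
This sequence is nondecreasing. If it is bounded in $\Hs$, it converges weakly and a.e.\ to a solution $u_\la\ge\la h$. If $v$ is a positive solution of $(E_{\la'})$ with $\la'\ge\la$, then by induction $0\le v_n\le v$ and $0\le Lv_n\le Lv$, whence $\|v_n\|_\ga\le\|v\|_\ga$. In that case $u_\la$ exists and $u_\la\le v$. In particular, $u_\la$ is minimal and nondecreasing in $\la$.

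Next, $\|v_{n+1}\|_\ga\le B\|v_n\|_\ga^p+\la\|h\|_\ga$ with $B=\|K\|_\infty S_\ga^{-(p+1)/2}$. So $(v_n)$ is bounded as soon as
$$\la\|h\|_\ga\le\max_{r>0}(r-Br^p)=C_tS_\ga^{\frac{N-t}{4s-2t}}.$$
Since $\|h\|_\ga\le(1-\ga/\ga_{N,s})^{-1/2}\|f\|_{(\Hs)'}$, we see that $\la^*>0$ and that \eqref{small} implies $\la<\la^*$.

\step2 Suppose that $u=u_\la$ exists. The functional $\phi\mapsto\int u^{p-1}\phi^2\dd\mu$ is weakly sequentially continuous on $\Hs$, and passing from $\phi$ to $|\phi|$ does not increase $\|\phi\|_\ga$. So $\theta_\la$ has a nonnegative minimizer $\phi_\la$. It solves $L\phi_\la=\theta_\la pK|x|^{-t}u^{p-1}\phi_\la$. Hence $\phi_\la>0$ and $\langle f,\phi_\la\rangle=\langle L\phi_\la,h\rangle>0$. With $v$ and $\la'$ as in Step 1, we test the difference of the two equations with $\phi_\la$ and find
\begin{equation}\label{conv}
(\theta_\la-1)p\int u^{p-1}(v-u)\phi_\la\dd\mu=\int\big(v^p-u^p-pu^{p-1}(v-u)\big)\phi_\la\dd\mu+(\la'-\la)\langle f,\phi_\la\rangle.
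\end{equation}
If $\la<\la^*$ we can take $\la'>\la$, and so $\theta_\la>1$. Using $h$ as a competitor for $\theta_\la$ gives $p\la^{p-1}\int h^{p+1}\dd\mu\le\|h\|_\ga^2$. Thus $\la^*<\infty$.

\step3 Using $u_\la$ as a competitor gives $\|u_\la\|_\ga^2\le\frac1p\|u_\la\|_\ga^2+\la\langle f,u_\la\rangle$ for $\la<\la^*$. So $u_\la$ stays bounded and increases to a positive solution of $(E_{\la^*})$, which is minimal by Step 1. Passing to the limit, $\theta_{\la^*}\ge1$.

If $\theta_{\la^*}>1$, the implicit function theorem applies to the $C^1$ map $(\la,u)\mapsto Lu-K|x|^{-t}u_+^p-\la f$ at $(\la^*,u_{\la^*})$. It gives zeros with $\la>\la^*$, and these are positive solutions by Lemma~\ref{L:green}(ii). This is impossible, so $\theta_{\la^*}=1$. Now \eqref{conv} with $\la=\la'=\la^*$ and strict convexity show that $u_{\la^*}$ is the only positive solution of $(E_{\la^*})$.
\end{proof}

From now on we write $J_\la=J_{u_\la}$.

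\begin{proposition}\label{P:mp}
Let $0<\la<\la^*$. If $\sup_{r>0}J_\la(rU)<c_\infty$ for some nonzero $0\le U\in\Hs$, then \eqref{E} has a positive solution different from $u_\la$.
\end{proposition}

\begin{proof}
By \eqref{a3} and $\theta_\la>1$, we have $J_\la(w)\ge c\|w\|_\ga^2-C\|w\|_\ga^{p+1}$. Also $J_\la(rU)\to-\infty$ as $r\to\infty$. The mountain pass theorem without the Palais-Smale condition \cite{BN} gives a Palais-Smale sequence at a level in $(0,c_\infty)$. Proposition~\ref{P:PS} provides a critical point $w>0$, and $u_\la+w$ solves \eqref{E}.
\end{proof}

\begin{lemma}\label{L:crit}
There is $c_0=c_0(p,\Sigma)\in(0,1]$ with the following property. If $0<\la<\la^*$ and
\begin{equation}\label{crit}
0\le U\in\Hs,\qquad\int U^{p+1}\dd\mu=1,\qquad\|U\|_\ga^2<\Sigma+c_0D_\la(U),
\end{equation}
where $D_\la(U)=\int\min\{\la h,U\}U^p\dd\mu$, then $\sup_{r>0}J_\la(rU)<c_\infty$.
\end{lemma}

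\begin{proof}
We have $D:=D_\la(U)\le1$, so $\|U\|_\ga^2\le\Sigma+1$. By \eqref{a1} there is $r_1=r_1(p,\Sigma)\ge1$ with $J_\la(rU)\le0$ for $r\ge r_1$. For $r\le r_1$ we have $\min\{u_\la,rU\}\ge\frac r{r_1}\min\{\la h,U\}$. Hence \eqref{a3} gives, with $c_1=c_1(p,\Sigma)>0$,
$$J_\la(rU)\le\frac{r^2}2\|U\|_\ga^2-(1+c_1D)\frac{r^{p+1}}{p+1}\le\Big(\frac12-\frac1{p+1}\Big)\bigg(\frac{\|U\|_\ga^2}{(1+c_1D)^{2/(p+1)}}\bigg)^{\frac{p+1}{p-1}}.$$
It suffices to choose $c_0$ so that $\Sigma+c_0D\le\Sigma(1+c_1D)^{2/(p+1)}$ for all $D\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} completed]
Only (ii) remains. Let $\phi=\phi_{\la^*}$. Since $\theta_{\la^*}=1$ and $G(u,w)\ge\frac p2u^{p-1}w^2$ for $w\ge0$, we have $J_{\la^*}(r\phi)\le0$ for all $r\ge0$. As $\la\uparrow\la^*$, $J_\la(r\phi)$ decreases to $J_{\la^*}(r\phi)$, locally uniformly in $r$ by Dini's theorem. By \eqref{a1}, $J_\la(r\phi)\le0$ for large $r$, independently of $\la$. Thus $\sup_rJ_\la(r\phi)\to0$, and Proposition~\ref{P:mp} applies for $\la$ close to $\la^*$.
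\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
For each $\la>0$ we look for a function $U$ satisfying \eqref{crit}. Note that $K$ lies between two positive constants.

(i) Here $\Sigma=S_\ga$. Let $W^\eps=\eps^{-a}W(\cdot/\eps)$, and let $\eps\to0$ or $\eps\to\infty$ according to the alternative that holds in {\bf (K$_1$)}. By \eqref{W}, $\int|x|^{\pm\nu}\tilde W^{p+1}\dd m<\infty$. The functions $r^{\mp\nu}(1-\bar K_0(r))_+$ are, in the respective cases, bounded on $(0,\infty)$. Dominated convergence therefore gives
$$\int(W^\eps)^{p+1}\dd\mu\ge1-\int\big(1-\bar K_0(\eps|x|)\big)_+\tilde W^{p+1}\dd m=1-o(\om_\nu(\eps)).$$
So $U_\eps=W^\eps/\|W^\eps\|_{L^{p+1}(\mu)}$ satisfies $\|U_\eps\|_\ga^2\le\Sigma+o(\om_\nu(\eps))$. On the annulus $\eps<|x|<2\eps$ we have $\tilde U_\eps\ge c$ and $\tilde h\ge c\,\om_\nu(\eps)$. Hence $D_\la(U_\eps)\ge c_\la\om_\nu(\eps)$, and \eqref{crit} eventually holds.

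(ii) Here $\Sigma=S\|K\|_\infty^{-2/(p+1)}$, and $x_0\ne0$ because $\kappa>1$. Let $W_0^\eps=\eps^{-a}W_0((\cdot-x_0)/\eps)$ with $\eps\to0$. Since $\int|x|^\beta W_0^{p+1}<\infty$, condition {\bf (K$_2$)} gives $\int(W_0^\eps)^{p+1}\dd\mu=\|K\|_\infty-o(\eps^\beta)$. On $B_\eps(x_0)$ we have $W_0^\eps\ge c\eps^{-a}$, $V\ge c$ and $h\ge c$. Thus $U_\eps=W_0^\eps/\|W_0^\eps\|_{L^{p+1}(\mu)}$ satisfies
$$\|U_\eps\|_\ga^2\le\Sigma-c\,\eps^{2s}+o(\eps^\beta),\qquad D_\la(U_\eps)\ge c_\la\eps^{N-ap}=c_\la\eps^a.$$
As $\beta=\min\{2s,a\}$, \eqref{crit} holds for small $\eps$.

(iii) Let $\mathcal O_j$ be the set of $f\in\mathcal C\setminus\{0\}$ for which some $U$ satisfies \eqref{crit} with $\la=1/j$. It is relatively open in $\mathcal C$. To see that it is dense, take the family $U_\eps$, $\eps\to0$, from (i) if $\Sigma=S_\ga$. Otherwise take the family from (ii), with any maximum point $x_0$. The continuity of $K$ alone gives $\|U_\eps\|_\ga^2\to\Sigma$.

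The functionals $f_\eps=|x|^{-t}U_\eps^p$ form a bounded subset of $\mathcal C$. The Euler-Lagrange equations of $W$ and $W_0$ give $LU_\eps\le Cf_\eps$, so $L^{-1}f_\eps\ge cU_\eps$. Fix $f\in\mathcal C$ and $\delta>0$. For the datum $f+\delta f_\eps$ we get $D_{1/j}(U_\eps)\ge\min\{c\delta/j,1\}$, independently of $\eps$. Hence $f+\delta f_\eps\in\mathcal O_j$ for small $\eps$, which proves density.

By Baire's theorem, $\bigcap_j\mathcal O_j$ is a dense $G_\delta$ subset of the closed cone $\mathcal C$. Since $D_\la$ is nondecreasing in $\la$, full multiplicity holds for every $f$ in this set.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}
We first define the coefficients. They depend on a large parameter $M$.

\smallskip
\noindent{\it Case (i).} Put $x_0=0$. Fix $\Omega\in C^\infty(0,\infty)$, nonincreasing on $[1,\infty)$, with $\Omega(1/r)=\Omega(r)$, $\Omega=1$ on $[\frac12,2]$, and $\Omega(r)=r^{-b}$ for $r\ge\frac94$. Let
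$$K(x)=e^{-M\Omega(|x|)},\qquad K(0)=1.$$

\noindent{\it Case (ii).} Here $t=0$ and $|x_0|=8$. Fix a nonincreasing $\Omega\in C^\infty(0,\infty)$ with $\Omega(r)=1-r^\beta$ for $r\le\frac34$ and $\Omega(r)=0$ for $r\ge1$. Let
$$K(x)=e^{M\Omega(|x-x_0|)},\qquad K(x_0)=e^M.$$

In both cases we write $y=x-x_0$ and $Z=\{0,x_0\}$, and $f$ is as in Theorem~\ref{T3}. Let $\la$ be small, let $u=u_\la$, and suppose that \eqref{E} has another positive solution $u+w$. By minimality and Lemma~\ref{L:green}(ii), $w>0$. Moreover,
$$w=I\rho,\qquad\rho:=Vw+K|x|^{-t}g(u,w).$$
Put $\Phi=G(u,w)>0$. Throughout this section, {\em $C$ is independent of $M$, $f$, $\la$ and $w$, while $C'$ may depend on $M$ and $f$, but not on $\la$ or $w$}. By Lemma~\ref{A2}, $u$ and $w$ are continuous away from $0$ and of class $C^1$ away from $Z$, and
\begin{equation}\label{ubound}
u+\operatorname{dist}(x,Z)|\nabla u|\le C'\la|x|^{-a}\om_\nu,\qquad \la|x|^{-a}\om_\nu\le C'u.
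\end{equation}

For a centre $\xi\in\Rn$ and a radius $r>0$, let $\ell=r/|x-\xi|$ and $x^r=\xi+\ell^2(x-\xi)$. We call $(\xi,R)$ {\em admissible} if $\xi=0$ or $R\le|\xi|$, if $f=0$ in $B_R(\xi)$, and if $K(x)\le K(x^r)$ whenever $0<|x-\xi|<r\le R$.

\begin{lemma}\label{L:sph}
If $(\xi,R)$ is admissible, $|e|=1$, $0<\tau\le\tau'$, $\tau\tau'\le R^2$ and $\xi+\tau'e\ne0$, then
\begin{equation}\label{mono}
\tau^{N-t}\Phi(\xi+\tau e)\le(\tau')^{N-t}\Phi(\xi+\tau'e).
\end{equation}
If $0<\delta\le|x|$, and $K=\min K$ and $f=0$ in $B_\delta(x)$, then
\begin{equation}\label{harn}
\Phi(x)\le\big(1+|x-x'|/\delta\big)^{2N}\Phi(x')\qquad\mbox{for all }x'\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be $u$ or $w$, and write $z=I\sigma$ with $\sigma=(-\Delta)^sz\ge0$. Put $z_r(x)=\ell^{2a}z(x^r)$ and $\sigma_r(x)=\ell^{N+2s}\sigma(x^r)$. We claim that $z<z_r$ a.e.\ in $B_r(\xi)$ for all $r\in(0,R]$. We prove this first for $z=u$, and then for $z=w$ using the result for $u$.

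A change of variables gives the standard formula (see \cite[Section 3]{Li})
\begin{equation}\label{refl}
z(x)-z_r(x)=c_{N,s}\int_{B_r(\xi)}\bigg(\frac1{|x-x'|^{2a}}-\frac{\ell^{2a}}{|x^r-x'|^{2a}}\bigg)(\sigma-\sigma_r)(x')\dd x'.
\end{equation}
For $x\in B_r(\xi)$ the kernel is positive, because
\begin{equation}\label{geom}
\ell^{-2}|x^r-x'|^2-|x-x'|^2=r^{-2}(r^2-|x-\xi|^2)(r^2-|x'-\xi|^2).
\end{equation}
Moreover $\ell^2/|x^r|\ge1/|x|$ in $B_r(\xi)$. Indeed, this is an equality if $\xi=0$, and it follows from \eqref{geom} with $x'=0$ if $r\le|\xi|$. In $\sigma_r$ the weights $|x|^{-2s}$ and $|x|^{-t}$ are replaced by $(\ell^2/|x^r|)^{2s}$ and $(\ell^2/|x^r|)^t$. By admissibility, we therefore have in $B_r(\xi)$
\begin{equation}\label{diff}
\sigma-\sigma_r\le V(z-z_r)+K|x|^{-t}\big(g(\bar u,z)-g(\bar u,z_r)\big),
\end{equation}
where $\bar u=0$ if $z=u$, and $\bar u=u$ if $z=w$. The inequality is strict on a set of positive measure. For $z=u$ this is because $f(x^r)\not\equiv0$ in $B_r(\xi)$, and for $z=w$ it is because $u<u_r$.

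Let $\psi=(z-z_r)_+{\bf 1}_{B_r(\xi)}$, $E_r=\{\psi>0\}$ and $P=V+pK|x|^{-t}(u+w)^{p-1}{\bf 1}_{E_r}$. By \eqref{refl} and \eqref{diff}, $\psi\le\eta:=I(P\psi)$, and $\eta\in\Hs$ since $\psi\le z$. The H\"older, Hardy and Hardy-Sobolev inequalities give
$$\|\eta\|^2_{\Hs}=\int P\psi\eta\le\int P\eta^2\le\bigg[\frac\ga{\ga_{N,s}}+C'\Big(\int_{E_r}(u+w)^{p+1}\dd\mu\Big)^{\frac{p-1}{p+1}}\bigg]\|\eta\|^2_{\Hs}.$$
So $\psi=0$ whenever the integral over $E_r$ is below a fixed positive number.

Let $\mathcal E$ be the set of $r\in(0,R]$ for which $\psi=0$. It contains all small $r$, and it is relatively closed by continuity. If $r\in\mathcal E$, then \eqref{refl} and \eqref{diff} give $z<z_r$ a.e.\ in $B_r(\xi)$. Hence ${\bf 1}_{E_{r'}}\to0$ a.e.\ as $r'\to r$, and dominated convergence shows that $\mathcal E$ is relatively open. Thus $\mathcal E=(0,R]$, and the claim follows.

Take $r^2=\tau\tau'$. Since $G$ is increasing and homogeneous of degree $p+1$, the claim and continuity give \eqref{mono}. For \eqref{harn}, write $x'=x+le$ with $l>0$, and choose
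$$\tau=\frac{\delta^2}{2\delta+l},\qquad\tau'=\tau+l,\qquad\xi=x-\tau e,\qquad R=\delta-\tau.$$
Then $(\xi,R)$ is admissible, $\tau\tau'=R^2$ and $\tau'/\tau=(1+l/\delta)^2$.
\end{proof}

\begin{remark}\label{R:kelvin}
The Kelvin transform $z\mapsto|x|^{-2a}z(x/|x|^2)$ is an isometry of $\Hs$. It maps solutions of \eqref{E} to solutions for the data $K(x/|x|^2)$ and $|x|^{-N-2s}f(x/|x|^2)$. Lemma~\ref{L:sph} and its proof apply to the transformed functions as well.
\end{remark}

\begin{lemma}\label{L:poh}
Fix a smooth function $\chi$ of $|y|$, with $|\chi|\le1$, which is constant for $|y|\le R_1$ and for $|y|\ge R_2$, where $0<R_1<R_2\le2$. In case (ii) assume that $\chi=0$ for $|y|\ge R_2$. Let $A=\{R_1\le|y|\le R_2\}$. Then
\begin{equation}\label{poh}
\bigg|\int\chi\Big[\frac{y\cdot\nabla K}K\Phi+(au+y\cdot\nabla u)G_u(u,w)\Big]\dd\mu+\frac12\int\chi(2sV+y\cdot\nabla V)w^2\bigg|\le C\int_A\rho w.
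\end{equation}
\end{lemma}

\begin{proof}
Let $F(x,w)=\frac12Vw^2+K|x|^{-t}G(u(x),w)$, so that $\rho=\partial_wF$ and $0\le F\le\rho w$. For a vector field $X\in C_c^\infty(\Rn\setminus Z;\Rn)$ we have
\begin{equation}\label{field}
\int(F\operatorname{div}X+X\cdot\nabla_xF)=a\,c_{N,s}\iint\frac{(X(x)-X(x'))\cdot(x-x')}{|x-x'|^{2a+2}}\rho(x)\rho(x')\dd x\dd x'.
\end{equation}
Indeed, the left side equals $-\int\rho X\cdot\nabla w=\int w\operatorname{div}(\rho X)$. In the last integral, approximate $w=I\rho$ by means of the kernel $(|x-x'|^2+\eps^2)^{-a}$. Then integrate by parts, symmetrize in $x$ and $x'$, and let $\eps\to0$. Dominated convergence applies because $X$ is Lipschitz and $\int\rho w<\infty$.

Identity \eqref{field} extends to $X=\chi y$. To see this, cut $X$ off smoothly at the scales $|y|\asymp1/k$ and $|y|\asymp k$. The resulting fields are uniformly Lipschitz. By \eqref{ubound} and \eqref{a1}, $|y||\nabla_xF|\le C'\rho w$ on the support of $\chi$. So we can let $k\to\infty$. For this field,
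$$(X(x)-X(x'))\cdot(x-x')=\frac{\chi(x)+\chi(x')}2|x-x'|^2+\frac{\chi(x)-\chi(x')}2(|y|^2-|y'|^2).$$
The first term contributes $a\int\chi\rho w$ to the right side of \eqref{field}.

The second term is at most $C|x-x'|^2$ in absolute value, since $|\chi(x)-\chi(x')|\le C|x-x'|/(|y|+|y'|)$. So the pairs with one point in $A$ contribute at most $C\int_A\rho w$. Up to symmetry, the only other pairs that contribute have $|y|<R_1$ and $|y'|>R_2$. They give at most
$$C\int_{|y|<R_1}\rho\ \int_{|y|>R_2}\frac{\rho}{|y|^{2a}}\le C\big(\inf_Aw\big)^2\le C\int_AVw^2\le C\int_A\rho w.$$
Also $|\int Fy\cdot\nabla\chi|\le C\int_A\rho w$. We conclude that
$$\Big|\int\chi\,(NF+y\cdot\nabla_xF-a\rho w)\Big|\le C\int_A\rho w.$$
This is \eqref{poh}, because $y\cdot\nabla|x|^{-t}=-t|x|^{-t}$ in both cases, and $(N-t)G=a(wg+uG_u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
Put
$$Q=\int\om_b\Phi\dd\mu\in(0,\infty),\qquad E=\{|x|\le\tfrac49\}\cup\{|x|\ge\tfrac94\}.$$

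\step1 $Q\le C\int_E\om_b\Phi\dd\mu$.

For $|e|=1$ the pair $(\frac32e,1)$ is admissible. Indeed, a point $x\in B_1(\frac32e)$ with $|x|\le2$ satisfies $K(x)=\min K$. If $|x|>2$, then $|x^r|\ge|x|$, by the convexity of the norm along the ray from $\frac32e$ through $x$. So $K(x^r)\ge K(x)$ in either case.

Let $1\le r\le\frac94\le r'\le\frac52$. Then $\Phi(re)\le C\Phi(r'e)$. This follows from \eqref{mono} if $r\ge\frac74$, and from \eqref{harn} with $\delta=\frac14$ if $r\le\frac74$. Since also $K(re)\le K(r'e)$, we get
$$\int_{1<|x|<9/4}\Phi\dd\mu\le C\int_{9/4<|x|<5/2}\Phi\dd\mu.$$
The Kelvin transform leaves $K$ unchanged and moves the support of $f$ into $\{|x|>3\}$. So Remark~\ref{R:kelvin} gives the same inequality for the inverted annuli, and Step 1 follows.

\step2 $MQ\le CQ+C'\la\int\om_bG_u(\tilde u,\tilde w)\dd m$.

Since $\Lambda(b/2)>\ga$, Lemma~\ref{L:agmon} and \eqref{a1} give
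$$\int\om_bVw^2\le C\langle w,\om_bw\rangle_\ga=C\int\om_b\,wg(u,w)\dd\mu\le CQ.$$
Hence $\int\om_b\rho w\le CQ$. Apply Lemma~\ref{L:poh} with $\chi=1$ for $|x|\le\frac12$ and $\chi=-1$ for $|x|\ge2$. We have $2sV+x\cdot\nabla V=0$. The function $-\chi\,x\cdot\nabla K/K$ is nonnegative everywhere and equals $Mb\,\om_b$ on $E$. Step 2 now follows from Step 1, \eqref{ubound} and $\om_\nu\le\om_b$.

\step3 For small $\la$, $\int\om_bG_u(\tilde u,\tilde w)\dd m\le C'Q$.

Let $q=\min\{p,\frac{p+1}p\}\in(1,2)$. The integral $\int\om_b\tilde w^q\dd m$ is finite, because $\tilde w\in L^2(m)$ and $\om_b\in L^1(m)\cap L^\infty$. By \eqref{green} and $K\le1$, we have $\tilde w\le\cG(g(\tilde u,\tilde w))$. Given $\delta\in(0,1)$, \eqref{ubound} shows that $\tilde u\le\delta$ for small $\la$. Distinguishing the cases $\tilde w\le\delta$ and $\tilde w>\delta$, and using $pq\le p+1$, we find
$$g(\tilde u,\tilde w)^q\le C\delta^{(p-1)q}\tilde w^q+C_\delta\tilde w^{p+1}.$$
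Fix $\delta$ small, apply Lemma~\ref{L:green}(iii), and absorb the first term. This gives
$$\int\om_b\tilde w^q\dd m\le C\int\om_b\tilde w^{p+1}\dd m\le C'Q.$$
By \eqref{a4}, $G_u(\tilde u,\tilde w)\le C(\tilde w^{\min\{p,2\}}+\tilde w^p)\le C(\tilde w^q+\tilde w^{p+1})$, and Step 3 follows.

\smallskip
Steps 2 and 3 give $M\le C+C'\la$. If we first fix $M>C$ and then take $\la$ small, this is a contradiction. So $u_\la$ is the only positive solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
This time put
$$Q=\int\om_\nu(x)\min\{|y|,1\}^\beta\,\Phi\dd\mu\in(0,\infty).$$
Note that $\om_\nu(x)\asymp V(x)\asymp1$ for $|y|\le3$.

\step1 $Q\le C\int_{|y|<3/4}|y|^\beta\Phi\dd\mu$.

For $|e|=1$ the pair $(x_0+2e,\frac32)$ is admissible. Indeed, $K(x)=\min K$ if $|y|\ge1$. If $|y|<1$, then \eqref{geom} with $x'=x_0$ gives
$$|x^r-x_0|^2=|y|^2-(\ell^2-1)(4-r^2-|y|^2)\le|y|^2.$$
By \eqref{mono}, $\Phi(x_0+re)\le C\Phi(x_0+r'e)$ for $\frac12\le r'\le\frac34\le r\le\frac32$, and $K$ is larger at the second point. On the set $\{4\le|x|\le16,\ |y|\ge\frac32\}$ we have $K=1$, and \eqref{harn} applies with $\delta=\frac12$. Therefore
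$$\int_{4<|x|<16,\ |y|>3/4}\Phi\dd\mu\le C\int_{1/2<|y|<3/4}\Phi\dd\mu.$$
Finally, $(0,6)$ is admissible, and $(0,\frac1{10})$ is admissible after the Kelvin transform. So $r^N\Phi(re)$ is nondecreasing for $r\le6$ and nonincreasing for $r\ge10$. Since $\om_\nu\in L^1(m)$,
$$\int_{\{|x|<4\}\cup\{|x|>16\}}\om_\nu\Phi\dd\mu\le C\int_{\{4<|x|<6\}\cup\{10<|x|<16\}}\Phi\dd\mu.$$
The last two displays prove Step 1.

\step2 $\int_{|y|<3}w^2\le CQ$.

Let $0\le\phi\le\rho$ be supported in $\{|y|\le3\}$. Then $I\phi\le w$, and Lemma~\ref{L:agmon}, translated to $x_0$ and with $b=\beta$, gives
\begin{equation}\label{loc}
\int_{|y|<3}|y|^{\beta-2s}(I\phi)^2\le C\int|y|^\beta\phi\,w.
\end{equation}
Let $\sigma_1$ and $\sigma_2$ be the restrictions of $Lw=Kg(u,w)$ to $\{|y|<1\}$ and $\{|y|\ge1\}$. Put $w_j=L^{-1}\sigma_j$, so that $w=w_1+w_2$ and $w_j\ge0$. Lemma~\ref{L:agmon} with $b=\nu$ and \eqref{a1} yield
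$$\int\om_\nu Vw_2^2\le C\int\om_\nu\sigma_2w\le CQ.$$
Let $z=I\sigma_1$. By \eqref{loc} and $\beta\le2s$, we have $\int_{|y|<3}z^2\le CQ$. For $|y|\ge3$,
$$z\le C|y|^{-2a}\int\sigma_1\le C|y|^{-2a}\inf_{|y|<3}z\le C|y|^{-2a}Q^{1/2}.$$
As $2s+4a>N$, it follows that $\int Vz^2\le CQ$. Since $\tilde w_1=\cR\tilde z$ and $\cR$ is bounded on $L^2(m)$, also $\int Vw_1^2\le CQ$. This proves Step 2.

\step3 $\int_{|y|<2}|y|^{\beta-2s}w^2\le CQ$.

Take $\phi=\rho{\bf 1}_{\{|y|<3\}}$ in \eqref{loc}. The right side is at most $CQ$, by Step 2 and \eqref{a1}. The remainder $w-I\phi$ is the potential of a nonnegative function supported in $\{|y|\ge3\}$. On $\{|y|<2\}$ it is thus comparable to its infimum there, which is at most $CQ^{1/2}$ by Step 2. Since $|y|^{\beta-2s}$ is locally integrable, Step 3 follows.

\step4 Apply Lemma~\ref{L:poh} with $\chi=1$ for $|y|\le1$ and $\chi=0$ for $|y|\ge2$. The function $-\chi\,y\cdot\nabla K/K$ is nonnegative and equals $M\beta|y|^\beta$ for $|y|\le\frac34$. By Steps 1 and 2 and \eqref{ubound},
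$$MQ\le CQ+C'\int_{|y|<2}uG_u(u,w).$$
If $p\le2$, then \eqref{a4} gives $uG_u\le Cu^{p-1}w^2\le C'\la^{p-1}w^2$ for $|y|<2$. If $p>2$, then $a<2s$, so $\beta=a$, and $uG_u\le C'\la(w^2+w^p)$. In this case we distinguish $|y|^aw\le1$ from $|y|^aw>1$, and use $a(p-1)=2s$, to obtain
$$w^p\le|y|^{\beta-2s}w^2+|y|^\beta w^{p+1}.$$
In both cases Steps 2 and 3 lead to $M\le C+C'\la^{\min\{1,p-1\}}$. This is impossible if $M>C$ is fixed and $\la$ is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
If $K\in C^2(\Rn)$, then $\bar K_x(r)=K(x)+O(r^2)$ at every point $x$. So {\bf (K$_1$)} holds when $\nu<2$. If $\|K\|_\infty\ge\kappa>1$, then $K$ attains its maximum, and {\bf (K$_2$)} holds because $\beta<2$. Thus Theorem~\ref{T2} gives full multiplicity for $\nu<2$. For $\nu\ge2$, Theorem~\ref{T3}(i) with $b=2$ gives a counterexample with $K\in C^\infty(\Rn)$.

Finally, $\nu<2$ exactly when $a\le2$, or $a>2$ and $\ga>\Lambda(2)$. The relation $\Gamma(z+1)=z\Gamma(z)$ gives
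\[\Lambda(2)=\ga_{N,s}\frac{(N+2s)(N-2s-4)}{(N-2s)(N+2s-4)}.\qedhere\]
\end{proof}

\appendix
\section{}\label{App}

\begin{lemma}\label{A1}
For $u,w>0$ the functions $g$ and $G$ are strictly increasing in each variable, and homogeneous of degrees $p$ and $p+1$. Moreover, for every $\eps>0$,
\begin{gather}
(p+1)G=wg+uG_u,\qquad G_u\ge0,\qquad\max\Big\{\frac{w^{p+1}}{p+1},\frac p2u^{p-1}w^2\Big\}\le G\le wg,\label{a1}\\
|wg-w^{p+1}|+|(p+1)G-w^{p+1}|\le C(u^pw+uw^p),\label{a2}\\
\frac{w^{p+1}}{p+1}+c\min\{u,w\}w^p\le G\le\Big(\frac p2+\eps\Big)u^{p-1}w^2+C_\eps w^{p+1},\label{a3}\\
G_u\le C\min\{w^p,u^{p-2}w^2\}\ \mbox{ if }p\le2,\qquad G_u\le C(w^p+u^{p-2}w^2)\ \mbox{ if }p>2.\label{a4}
\end{gather}
\end{lemma}

\begin{proof}
Monotonicity and homogeneity are clear. Euler's identity and $g\ge\max\{w^p,pu^{p-1}w\}$ give \eqref{a1}. By Taylor's formula and homogeneity,
$$G_u=(u+w)^p-u^p-pu^{p-1}w\asymp\begin{cases}u^{p-2}w^2&\mbox{if }w\le u,\\ w^p&\mbox{if }w\ge u.\end{cases}$$
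This gives \eqref{a4}. Integrating in $u$ from $G(0,w)=w^{p+1}/(p+1)$, we obtain the lower bound in \eqref{a3}. Together with Euler's identity, the same integration gives \eqref{a2} for $w\ge u$. For $w\le u$ every term on the left of \eqref{a2} is $O(u^pw)$. The upper bound in \eqref{a3} follows by treating separately the cases $w\le\delta u$ and $w\ge\delta u$, with $\delta=\delta(\eps)$ small.
\end{proof}

\begin{lemma}\label{A2}
Let $K$, $f$ and $Z$ be as in Section~\ref{S4}. Every positive solution of \eqref{E} is continuous in $\Rn\setminus\{0\}$ and of class $C^1$ in $\Rn\setminus Z$. For small $\la$, the function $u=u_\la$ satisfies \eqref{ubound}.
\end{lemma}

\begin{proof}
We use two known facts. The first is the integral form of the Brezis-Kato theorem \cite[Corollary 1.1]{Li}. Suppose that $0\le v\le I(Pv{\bf 1}_B)+h_0$ near the centre of a ball $B$, where $v\in L^{2N/(N-2s)}(B)$, $0\le P\in L^{N/2s}(B)$ and $h_0$ is bounded. Then, for each $q<\infty$, $v$ belongs to $L^q$ near that centre. Hence a positive solution lies in every $L^q_{\rm loc}(\Rn\setminus\{0\})$. Being a Riesz potential, it is then continuous away from $0$.

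The second consists of the interior estimates in \cite[Section 2]{RS}. Suppose that $z$ is bounded in a ball and that $\int|z|(1+|x|)^{-N-2s}$ is bounded. A bound for $(-\Delta)^sz$ in $L^\infty$ gives a bound for $z$ in $C^\alpha$, $\alpha<2s$, on smaller balls. Bounds for $z$ and $(-\Delta)^sz$ in $C^\alpha$ give a bound for $z$ in $C^{\alpha+2s}$, if neither exponent is an integer. By finitely many iterations, if $z\ge0$ and
\begin{equation}\label{boot}
(-\Delta)^sz=b_0+b_1z+b_2z^p\quad\mbox{in }B_1,
\end{equation}
then $\|z\|_{C^1(B_{1/2})}$ is controlled by $\|z\|_{L^\infty(B_1)}$, the above integral, and the Lipschitz norms of the $b_j$ on $B_1$. This proves the $C^1$ regularity.

The second inequality in \eqref{ubound} follows from $u\ge\la h$. By \eqref{green}, the iteration \eqref{iter} reads
$$\tilde v_{n+1}=\cG(K\tilde v_n^p+\la|x|^{a+2s}f).$$
Lemma~\ref{L:green}(i) gives $\cG(|x|^{a+2s}f)\le C_1\om_\nu$ and $\cG(K\om_\nu^p)\le C_1\om_\nu$, with $C_1=C_1(M,f)$. If $C_1(2C_1\la)^p\le C_1\la$, induction yields $\tilde v_n\le2C_1\la\om_\nu$. Hence $\tilde u\le2C_1\la\om_\nu$.

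For the gradient, fix $x_1\notin Z$, let $d=\operatorname{dist}(x_1,Z)\le|x_1|$, and put
$$z(X)=\frac{u(x)}{\la|x_1|^{-a}\om_\nu(x_1)},\qquad x=x_1+\frac d2X.$$
Then $z\le C'\big(1+(|x_1|/|x|)^{a+\nu}\big)$. As $a+\nu<N$ and $d\le|x_1|$, both $\|z\|_{L^\infty(B_1)}$ and $\int z(1+|X|)^{-N-2s}\dd X$ are at most $C'$. The function $z$ solves \eqref{boot}. The Lipschitz norms of its coefficients are at most $C'$, because $t+a(p-1)=2s$, $\operatorname{dist}(\cdot,Z)|\nabla K|$ is bounded, and $f\in C_c^\infty$. Thus $|\nabla z(0)|\le C'$, which completes the proof of \eqref{ubound}.
\end{proof}

\end{document}
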